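\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\Sig}[1]{\Sigma^p_{#1}}
\newcommand{\Pii}[1]{\Pi^p_{#1}}
\newcommand{\Del}[1]{\Delta^p_{#1}}
\newcommand{\diff}{\mathrm{DIFF}_m(\Sig{k})}
\newcommand{\codiff}{\mathrm{coDIFF}_m(\Sig{k})}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bd}{\mathbin{\boldsymbol{\Delta}}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Translating Equality Downwards by Finding the First Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A downward translation of equality derives a collapse of small complexity
classes from a collapse of larger ones. Hemaspaandra, Hemaspaandra, and Hempel
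proved such a translation for the boolean hierarchy over $\Sig{k}$: for $m>0$
and $0<i<k$, the equality $\Del{i}\bd\diff=\Sig{i}\bd\diff$ forces $\diff$ to be
closed under complementation. We give a short proof of the full theorem. Much of
the earlier proof goes into working around the problem of telling easy inputs
from hard ones. We show that self-reducibility lets a $\Del{k}$ machine tell them
apart, and what remains is a three-step reduction that is the same for all $i$,
$k$, and $m$. The argument also yields their companion theorem on closure under
complementation.
\end{abstract}

\section{Introduction}

If two large complexity classes coincide, must two smaller ones coincide as well?
Results saying that they must are called downward translations of equality. The
first to concern bounded access to the polynomial hierarchy~\cite{MS72,Sto76} is
the following. It is due to Hemaspaandra, Hemaspaandra, and Hempel for $k>2$, and
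to Buhrman and Fortnow for $k=2$.

\begin{theorem}[\cite{HHH99,BF99}]
Let $k>1$. The equality $\p^{\Sig{k}[1]}=\p^{\Sig{k}[2]}$ implies
$\Sig{k}=\Pii{k}=\mathrm{PH}$.
\end{theorem}

Hemaspaandra, Hemaspaandra, and Hempel~\cite{HHH98} went on to prove a much more
general translation, which covers any constant number of queries and every $k>1$.
That theorem is our subject. Its statement uses the following notation.

\begin{definition}
\begin{enumerate}
\item $\Sig{0}=\p$. For $j\geq 1$, $\Sig{j}=\np^{\Sig{j-1}}$,
$\Del{j}=\p^{\Sig{j-1}}$, and $\Pii{j}$ consists of the complements of the
$\Sig{j}$ sets.
\item For sets, $C\sd D=(C-D)\cup(D-C)$. For classes,
$\mathcal{C}\bd\mathcal{D}=\{C\sd D \mid C\in\mathcal{C},\ D\in\mathcal{D}\}$.
\item \textup{(\cite{CGH88})} $\diff$ consists of the sets
$D_1-(D_2-(\cdots-D_m)\cdots)$ with $D_1,\ldots,D_m\in\Sig{k}$, and $\codiff$
consists of their complements.
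\end{enumerate}
\end{definition}

\begin{theorem}[\cite{HHH98}]\label{t:old}
Let $m>0$. Each of the following hypotheses implies $\diff=\codiff$.
\begin{enumerate}
\item $\Del{i}\bd\diff=\Sig{i}\bd\diff$ for some $i$ with $0<i<k$.
\item $\Sig{i}\bd\diff$ is closed under complementation for some $i$ with
$0<i<k-1$.
\end{enumerate}
\end{theorem}

Part~1 is the main theorem of~\cite{HHH98}. The simplest earlier proof that we
know of is the one given there, which reappears with the same structure in the
extended report~\cite{HHH01} (see also~\cite{HHH05}). For $i<k-1$ it appeals to
part~2, which needs a proof of its own. For $i=k-1$ it classifies inputs as easy
or hard, builds an algorithm for each kind, and then meets an obstacle: deciding
which kind an input is appears to cost a query to $\Sig{k}$, and no such query can
be spared. The two algorithms must therefore be merged without knowing which one
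applies. The merger rests on the telescoping normal form of the boolean hierarchy,
on a parity argument over all witnesses of easiness, and on a generalization of
the Buhrman--Fortnow technique that keeps the algorithm for hard inputs sound on
easy ones.

In this paper we remove the obstacle. The hypothesis attaches to each input $x$ a
$\Del{i}$ set $A_x$, which we view as an attempt to decide a $\Sig{i}$-complete
set $S$. The input is easy if the attempt errs on some short string. The obvious
way to recognize an error is to consult $S$, and this is what makes easiness look
expensive. But if $S$ is self-reducible, then the \emph{first} error of $A_x$ is
also the first place where $A_x$ is inconsistent with itself, and inconsistency
can be recognized without $S$. So a $\Del{k}$ machine can decide whether $x$ is
easy, and if so can produce a witness. With that, there is nothing to merge. We
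need none of the three tools just listed, no complete sets for $\Del{i}$ or
$\diff$, and no case distinction on $i$.

The ingredients have a history. The easy-hard technique is Kadin's~\cite{Kad88}.
The idea of letting the input serve as its own hard string comes
from~\cite{HHH99}, as does the use of lexicographically extreme objects to
coordinate several machines, and our notions of easy and hard are those
of~\cite{HHH98}. Buhrman and Fortnow~\cite{BF99} brought self-reducibility to this
problem. For $k=2$ they use it to extract checkable witnesses from a possibly
faulty algorithm, and it also figures in their analysis of $k=1$. Testing a
purported algorithm against a self-reduction goes back to Karp and
Lipton~\cite{KL80} (see also~\cite{BBS86}), and finding its errors with an NP
oracle is familiar from~\cite{BCG96,FPS08}. Lemma~\ref{l:first} below is a form of
that old idea. Our contribution is the observation that it settles the
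easy-or-hard question within $\Del{k}$, and the short proof that results.

\section{Main Result: A Short Proof of the Downward Translation}\label{s:main}

Strings are ordered by length, and lexicographically within each length. We
identify a set with its characteristic function and write $\pair{\cdot,\cdot}$ for
a standard pairing function. The proof calls for one definition and one
preliminary lemma.

\begin{definition}
Fix $i>0$. A \emph{sentence} is a closed prenex quantified boolean formula, with
the constants $0$ and $1$ allowed, whose prefix consists of $i$ alternating and
possibly empty blocks, the first of them existential. Let $S$ be the set of true
sentences.

If a sentence $u$ has a quantifier, let $u_0$ and $u_1$ be the sentences obtained
by deleting the first quantifier and setting its variable to $0$ and to $1$. We
use an encoding in which both are shorter than $u$. For any set $X$ of strings,
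let $\Gamma(X)$ consist of
\begin{enumerate}
\item the true sentences that have no quantifier,
\item the sentences $u$ that begin with $\exists$ and have $u_0\in X$ or
$u_1\in X$, and
\item the sentences $u$ that begin with $\forall$ and have $u_0\in X$ and
$u_1\in X$.
\end{enumerate}
\end{definition}

Thus $\Gamma(S)=S$, and whether $u\in\Gamma(X)$ can be decided in polynomial time
with at most two queries to $X$, both shorter than $u$.

\begin{lemma}\label{l:first}
For every set $X$, the sets $X\sd S$ and $X\sd\Gamma(X)$ are both empty or have
the same least element.
\end{lemma}

\begin{proof}
If $X$ and $S$ agree on all strings less than $u$, then $\Gamma(X)$ and
$\Gamma(S)=S$ agree on $u$, and so $u\in X\sd\Gamma(X)\Leftrightarrow u\in X\sd S$.
This applies to every $u$ up to and including the least element of $X\sd S$, and
to every $u$ whatsoever if $X\sd S$ is empty.
\end{proof}

From the literature we take only the following textbook facts, due to Stockmeyer
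and Wrathall~\cite{Sto76,Wra76}. Here and below, quantifiers range over strings of
polynomially bounded length.
\begin{enumerate}
\item[(F1)] For $j\geq 1$, $\Sig{j}$ is closed under existential quantification,
and the $\Sig{j+1}$ sets are exactly the sets
$\{x\mid(\exists y)\neg[\pair{x,y}\in L]\}$ with $L\in\Sig{j}$.
\item[(F2)] $S$ is $\leq^p_m$-complete for $\Sig{i}$.
\end{enumerate}

Here is the theorem, at full strength.

\begin{theorem}\label{t:main}
For all $m>0$ and $0<i<k$, the equality $\Del{i}\bd\diff=\Sig{i}\bd\diff$ implies
$\diff=\codiff$.
\end{theorem}

\begin{proof}
Let $D=D_1-(D_2-(\cdots-D_m)\cdots)$ with each $D_r\in\Sig{k}$. It suffices to
show that $\overline{D}\in\diff$.

The set $\{\pair{u,x}\mid u\in S\}\sd\{\pair{u,x}\mid x\in D\}$ is in
$\Sig{i}\bd\diff$. By hypothesis it equals $A\sd B$ for some $A\in\Del{i}$ and
$B\in\diff$. Put $A_x=\{u\mid\pair{u,x}\in A\}$. Then for all $u$ and $x$,
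\begin{equation}\label{e:xor}
S(u)\oplus D(x)=A_x(u)\oplus B(\pair{u,x}).
\end{equation}

Let $t=k-i\geq 1$. Applying (F1) $t$ times and then (F2), we get polynomial-time
functions $g_1,\ldots,g_m$ such that
\begin{equation}\label{e:quant}
x\in D_r\iff
(\exists y_1)\neg\cdots(\exists y_t)\neg\,[\,g_r(x,y_1,\ldots,y_t)\in S\,].
\end{equation}
Let $p$ be a polynomial such that all the strings $g_r(x,y_1,\ldots,y_t)$
occurring here have length at most $p(|x|)$. Call $x$ \emph{easy} if $A_x\sd S$
contains a string of length at most $p(|x|)$, and \emph{hard} otherwise. We
describe a deterministic polynomial-time machine $M$ with a $\Sig{k-1}$ oracle. On
input $x$ it proceeds as follows.

\medskip\noindent
\textbf{Step 1: Look for the first error.}
The set $F=\{\pair{u,x}\mid u\in A_x\sd\Gamma(A_x)\}$ is in
$\p^A\subseteq\Del{i}\subseteq\Sig{k-1}$. Hence
$\{\pair{v,x}\mid(\exists u\leq v)[\pair{u,x}\in F]\}$ is in $\Sig{k-1}$ too. By
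binary search on $v$, $M$ finds the least $u$ of length at most $p(|x|)$ in
$A_x\sd\Gamma(A_x)$, or learns that there is none. By Lemma~\ref{l:first}, in the
first case $x$ is easy and $u\in A_x\sd S$, and in the second case $x$ is hard.

\medskip\noindent
\textbf{Step 2: If $x$ is easy, output $\pair{u,x}$.}
Since $A_x(u)\neq S(u)$, equation~\eqref{e:xor} gives
$x\in\overline{D}\Leftrightarrow\pair{u,x}\in B$.

\medskip\noindent
\textbf{Step 3: If $x$ is hard, decide it outright.}
Define $D_r^*$ by the right side of~\eqref{e:quant} with $A_x$ in place of $S$.
Since $A\in\Pii{i}$, the bracketed predicate is now in $\Pii{i}$. By (F1), the
innermost $(\exists y_t)\neg$ turns it into a $\Sig{i}$ predicate, and each of the
other $t-1$ operators raises the level by one. So $D_r^*\in\Sig{k-1}$. As $x$ is
hard, $A_x$ and $S$ agree on all strings of length at most $p(|x|)$, and so
$D_r^*(x)=D_r(x)$. Thus $M$ learns $D_1(x),\ldots,D_m(x)$ with $m$ queries, and it
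accepts or rejects according to whether $x\in\overline{D}$.

\medskip
The next lemma, applied with $L=\overline{D}$, now gives $\overline{D}\in\diff$.
\end{proof}

\begin{lemma}\label{l:closure}
Let $m,k>0$, let $B\in\diff$, and let $M$ be a deterministic polynomial-time
machine with a $\Sig{k-1}$ oracle. Suppose that on each input $x$, $M$ either
decides correctly whether $x\in L$ or outputs a string $z$ such that
$x\in L\Leftrightarrow z\in B$. Then $L\in\diff$.
\end{lemma}

\begin{proof}
Write $B=B_1-(B_2-(\cdots-B_m)\cdots)$ with each $B_r\in\Sig{k}$. Let $B_r'$ be
the set of inputs on which $M$ outputs a member of $B_r$, and add to $B_1'$ the
inputs that $M$ accepts. Each $B_r'$ is in $\np^{\Sig{k-1}}=\Sig{k}$: run $M$, and
then run the machine for $B_r$ on the output, if there is one. An accepted input
lies in $B_1'$ only, a rejected input lies in no $B_r'$, and an input with output
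$z$ lies in $B_r'$ exactly when $z\in B_r$. Hence
$L=B_1'-(B_2'-(\cdots-B_m')\cdots)$.
\end{proof}

\section{The Same Proof for Closure under Complementation}

The proof of Theorem~\ref{t:main} is complete, and nothing in it depends on this
section. In~\cite{HHH98} the two parts of Theorem~\ref{t:old} are incomparable
results with separate proofs. Our argument gives a statement that contains both.

\begin{theorem}\label{t:both}
For all $m>0$ and $0<i<k$, the inclusion
\[
\Sig{i}\bd\diff\subseteq(\Pii{i}\cap\Sig{k-1})\bd\diff
\]
implies $\diff=\codiff$.
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{t:main}, now with $A\in\Pii{i}\cap\Sig{k-1}$. The
complexity of $A$ was used twice. Step~3 needs $A\in\Pii{i}$, which we have.
Step~1 needs $F\in\Sig{k-1}$. Membership in $F$ is decided in polynomial time from
at most three queries to $A$. Both $A$ and $\overline{A}$ are in $\Sig{k-1}$, the
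latter because $i\leq k-1$. So a $\Sig{k-1}$ machine can guess the answers to
these queries and verify each of them.
\end{proof}

To obtain part~2 of Theorem~\ref{t:old}, let $0<i<k-1$ and suppose that
$\Sig{i}\bd\diff$ is closed under complementation. Each of its members then has
the form $\overline{C\sd B}=\overline{C}\sd B$ with $C\in\Sig{i}$ and $B\in\diff$.
Since $\overline{C}\in\Pii{i}\subseteq\Sig{k-1}$, Theorem~\ref{t:both} applies.
For $i=k-1$, Theorem~\ref{t:both} says that the class $\Del{k-1}$ in part~1 may be
enlarged to $\Sig{k-1}\cap\Pii{k-1}$.

\section{Conclusions}

Both downward translations of~\cite{HHH98} come from a single reduction, which
searches for the first error of $A_x$. If there is a short error, it turns the
question ``$x\notin D$?'' into the question ``$\pair{u,x}\in B$?'' If there is
none, $A_x$ can stand in for $S$, and the question about $x$ drops one level in
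the polynomial hierarchy.

The known consequence for bounded queries follows as before. Let
$\p^{\Sig{k}}_{m\text{-tt}}$ be the class of sets decidable in polynomial time
with $m$ nonadaptive queries to $\Sig{k}$.

\begin{corollary}[\cite{HHH98,HHH01}]
For all $m>0$ and $k>1$, the equality
$\p^{\Sig{k}}_{m\text{-tt}}=\p^{\Sig{k}}_{(m+1)\text{-tt}}$ implies
$\diff=\codiff$.
\end{corollary}

\begin{proof}
Wagner~\cite{Wag98} shows that $\p^{\Sig{k}}_{m\text{-tt}}=\p\bd\diff$ for all
$m,k\geq 1$. Since
$\p\bd\diff\subseteq\np\bd\diff\subseteq\p^{\Sig{k}}_{(m+1)\text{-tt}}$, the
assumed equality gives the hypothesis of Theorem~\ref{t:main} with $i=1$.
\end{proof}

We have not treated the extension of part~2 of Theorem~\ref{t:old} from $\Sig{i}$
to $\mathrm{DIFF}_s(\Sig{i})$ that is proved in~\cite{HHH01}. Nor does our argument
extend part~2 to $i=k-1$. There Step~3 still works, but $A$ is known only to be in
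$\Pii{k-1}$, and that is not enough for the search in Step~1.

\end{document}
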